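\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\ii{\mathbf{i}}
\def\e{\mathfrak{e}}
\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\slin{\mathfrak{sl}}
\def\sor{\mathfrak{so}}
\def\spl{\mathfrak{sp}}
\def\tri{\mathfrak{tri}}
\def\Ws{W_{\mathrm{s}}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}

\title{Generation and fusion in the Weyl groups of fine gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the Han--Vogan conjecture that the Weyl group of a finite maximal torus is generated by root transvections, and the Aranda--Draper--Guido conjecture that the Weyl group of a fine grading controls fusion. For each conjecture we determine all the simple Lie algebras on which it holds. Every finite group occurs as the obstruction to the first one.
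\end{abstract}

\maketitle

\noindent{\bf MSC2020 Subject Classification:} 17B70, 17B40, 17B25, 22E40.

\section{Introduction}

Two facts make the Weyl group of a maximal torus of a connected semisimple group easy to handle. It is generated by reflections, which can be read from the root datum. And it controls fusion: two elements of the torus that are conjugate in the group are conjugate in the normalizer. A maximal torus produces the Cartan grading, which is only one of the fine gradings on the Lie algebra, and Patera and Zassenhaus \cite{PZ} attached a Weyl group to each of them. Both facts have been conjectured to persist in this setting.

Han and Vogan \cite{HV} associated a root datum to a finite maximal abelian subgroup, with \emph{root transvections} in the place of reflections. They conjectured that these generate the Weyl group taken in the identity component. This is true for tensor products of Pauli gradings \cite{Han} and for the gradings considered in \cite{HLY}. Yu proposed to test the conjecture against the classification \cite{Yu12}, and he studied the subgroup generated by the transvections in \cite{Yu18}. To our knowledge the conjecture has remained open. Aranda, Draper and Guido \cite{ADG} computed the Weyl groups of the infinite fine gradings on $\e_6$, and conjectured that the Weyl group of any fine grading on a semisimple Lie algebra controls fusion.

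We settle both conjectures for every complex simple Lie algebra $L$ and the group $\aut(L)$.
\begin{itemize}
\item The Han--Vogan conjecture holds exactly for $\g_2$, $\f_4$, $\e_7$, and for $\slin_n$, $\sor_n$, $\spl_{2n}$ with $n$ odd or $n\le 6$.
\item The quotient of the Weyl group by the subgroup generated by the root transvections can be any finite group, already in $\PSp_{2n}$.
\item The fusion conjecture holds exactly in types $A_1$, $A_2$, $C_3$, $G_2$ and $F_4$.
\end{itemize}
In particular both conjectures fail for $\e_6$, contrary, for the second one, to a remark in \cite{ADG}. For the classical algebras we also give a formula for the quotient. For $\e_6$ and $\e_8$ we give counterexamples, but we do not compute the quotient for each of their gradings.

We rely on the classification of fine gradings \cite{El,EK,DE,Yu16}. The Weyl groups themselves are known \cite{EK11,EK12,ADG,Yu16}, and Proposition~\ref{normalizer} is the description in \cite{EK12} written in other coordinates. Our task is to locate the root transvections inside these groups.

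Section~2 contains the definitions. Section~3 collects three models of simple Lie algebras, which are used in Section~4 to describe the gradings. The results are proved in Section~5 and gathered in Theorem~\ref{main}.

\section{Basics on gradings and their transvections}

The ground field is $\C$, and $\ii^2=-1$. The compact groups of \cite{HV} are replaced by their complexifications. Let $L$ be a simple Lie algebra and $G=\aut(L)$. Fine gradings by abelian groups are the weight decompositions of the maximal abelian diagonalizable subgroups $Q\subset G$, or \emph{MAD-groups}. Such a $Q$ is its own centralizer, and its \emph{Weyl group} is $W(Q)=N_G(Q)/Q$. We say that $Q$ \emph{controls fusion} if any two $G$-conjugate elements of $Q$ are $W(Q)$-conjugate.

Let $A$ be a finite MAD-group, so that $L^A=0$. A \emph{root} is a character $\alpha$ of $A$ whose multiplicity $m_\alpha=\dim L_\alpha$ is positive. The grading has \emph{type} $(h_1,h_2,\dots)$ if there are $h_k$ roots of multiplicity $k$. For a root $\alpha$ put
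$$
S_\alpha=Z_G(\ker\alpha)^0,\qquad C_\alpha=S_\alpha\cap A .
$$
The Lie algebra of $S_\alpha$ is $\bigoplus_k L_{\alpha^k}$. An element $a\in A$ generating $A/\ker\alpha$ has no nonzero fixed vector in it, so $S_\alpha$ is a torus \cite{BM}. In particular $C_\alpha\subset\ker\alpha$.

The map $s\mapsto sas^{-1}a^{-1}$ is an isogeny of $S_\alpha$ with kernel $C_\alpha$. Hence for each $\xi\in C_\alpha$ some $s\in S_\alpha$ induces on $A$ the automorphism $t_{\alpha,\xi}$ that fixes $\ker\alpha$ pointwise and sends $a$ to $\xi a$. These are the \emph{root transvections}. They are exactly the automorphisms of $A$ induced by the groups $N_{S_\alpha}(A)$. The degree of the isogeny gives a special case of the counting formula of \cite{HV}:
\begin{equation}\label{count}
|C_\alpha|=p^{m_\alpha}\quad\text{if $\alpha$ has prime order $p$.}
\end{equation}
If $p=2$, then $C_\alpha$ is the $2$-torsion subgroup $S_\alpha[2]$.

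Write $W=W(A)$. Let $W^0$ be the image of $N_{G^0}(A)$ in $W$, and let $\Ws\subset W^0$ be the normal subgroup of $W$ generated by the root transvections. The \emph{Han--Vogan conjecture} states that $\Ws=W^0$. As $\Ws$ is normal, we have the following.

\begin{lemma}\label{orbit}
If the stabilizer $W_x$ of $x\in A$ is contained in $\Ws$, then the orbit $Wx$ is the union of $|W:\Ws|$ orbits of $\Ws$, all of the same size.
\end{lemma}

\section{Models}

\subsection{Matrix model}\label{matrixmodel}

Let $T$ be a finite $\F_2$-vector space with an alternating form $\beta$, whose radical is either $0$ or $\{0,f\}$. Write $|T/\rad\beta|=4^r$. By a \emph{form} we mean a quadratic form $q$ with polar form $\beta$, subject to $q(f)=1$ if the radical is not zero.

Let $D$ be the associative algebra with basis $\{X_t\mid t\in T\}$ such that
$$
X_t^2=1,\qquad X_sX_t\in\C^\times X_{s+t},\qquad X_sX_t=(-1)^{\beta(s,t)}X_tX_s .
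$$
It is $M_{2^r}(\C)$ or the product of two copies of this algebra. Each form $q$ gives an involution $X_t\mapsto(-1)^{q(t)}X_t$ of $D$.

Take a family of forms $\Sigma=(q_1,\dots,q_m)$, all with the same Arf invariant if $\rad\beta=0$. For each $i,j$ there is a unique $d_{ij}\in T$ with
$$
q_i+q_j=\beta(d_{ij},\cdot),\qquad q_i(d_{ij})=0 .
$$
Setting $t_i=d_{1i}$, we have $d_{ij}=t_i+t_j$. Denote by a bar the involution given by $q_1$, and define an involution of $R=M_m(D)$ by
$$
(E_{ij}\otimes x)^*=E_{ji}\otimes X_{t_j}\bar xX_{t_i}.
$$
We call the elements $E_{ij}\otimes X_t$ \emph{monomials}. They satisfy
\begin{equation}\label{star}
(E_{ij}\otimes X_t)^*\in\C\,E_{ji}\otimes X_{t+d_{ij}},\qquad
(E_{ii}\otimes X_t)^*=(-1)^{q_i(t)}E_{ii}\otimes X_t .
\end{equation}

Put $N=2^rm$. There are three cases: \emph{orthogonal} (Arf invariant $0$), \emph{symplectic} (Arf invariant $1$) and \emph{unitary} ($\rad\beta\ne0$, $N\ge3$). The space $K$ of skew elements, taken modulo its center, is respectively $L=\sor_N$, $\spl_N$ or $\slin_N$. When using this model we take $G=\aut(R,*)$. This is $\aut(L)$ except for $\sor_8$, where it is $\PO_8$.

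\subsection{Magic square model}\label{magic}

Let $\mathbb{O}$ be the octonions and $\mathcal{C}$ a composition algebra of dimension $2^k$. Then
$$
L=\tri(\mathbb{O})\oplus\tri(\mathcal{C})\oplus(\mathbb{O}\otimes\mathcal{C})^{\oplus3}
$$
is $\f_4$ for $k=0$ and $\e_7$ for $k=2$. It has a fine grading by $U=U_1\oplus U_2\oplus\Z_2^2$, where $U_1=\Z_2^3$ grades $\mathbb{O}$ and $U_2=\Z_2^k$ grades $\mathcal{C}$ (see \cite{DE,EK}). The roots are the nonzero elements of $U_1$, with multiplicity $4$, the nonzero elements of $U_2$, with multiplicity $3$, and the elements outside $U_1\oplus U_2$, with multiplicity $1$.

\subsection{Model of $\e_7$ based on $\slin_8$}\label{sl8}

Write $\e_7=\slin(V)\oplus\bigwedge^4V$ with $\dim V=8$. Let $x$ be the corresponding involution, and $Z$ its centralizer in $G$. Then $Z^0=\SL(V)/\mu_4$, the element $x$ is the class of a primitive eighth root of unity, and $Z/\langle x\rangle=\aut(\slin(V))$. A nondegenerate bilinear form on $V$ defines an outer automorphism of $\slin(V)$. Its two lifts to $Z$ commute with the isometries of determinant $1$.

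Let $\bar A$ be a finite MAD-group of $\aut(\slin(V))$ whose preimage $A$ in $Z$ is abelian. Then $A$ is a MAD-group of $G$, and $W(A)_x=W(\bar A)$. For a root $\alpha$ of $\bar A$, the torus $S_\alpha\subset Z$ maps onto the corresponding torus of $\aut(\slin(V))$. Hence
\begin{equation}\label{lift}
\Ws(\bar A)\subset\Ws(A).
\end{equation}

If the form is symplectic, with dual tensor $\omega$, then $\bigwedge^4V=\bigwedge^4_0\oplus\,\omega\bigwedge^2_0\oplus\,\C\omega^2$, where the subscript denotes primitive elements. One of the two lifts is an involution $y$ with fixed subalgebra $\e_6\oplus\C\omega^2$, where $\e_6=\spl(V)\oplus\bigwedge^4_0$. It lies in the torus $\exp(\C\omega^2)$. It does not lie in the connected subgroup with Lie algebra $\e_6$, whose center has order $3$.

\section{Description of the gradings}

\subsection{Classical algebras}\label{classical}

In the matrix model, let $A(\Sigma)$ consist of the elements of $G$ that multiply each monomial by a scalar. By \eqref{star}, they are the maps
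$$
E_{ij}\otimes X_t\mapsto\lambda_i\lambda_j^{-1}\psi(t)\,E_{ij}\otimes X_t,
\qquad \psi\in\operatorname{Hom}(T,\{\pm1\}),\quad \lambda_i^2=\psi(t_i).
$$
Those with $\psi=1$ will be called \emph{sign changes}.

There are two kinds of weights on $K$. The \emph{diagonal} weight $\chi_t=\psi(t)$ has the weight space spanned by the $E_{ii}\otimes X_t$ with $q_i(t)=1$. For $i\ne j$, the \emph{off-diagonal} weight $\alpha=\lambda_i\lambda_j^{-1}\psi(t)$ has multiplicity one and satisfies $\alpha^2=\chi_{d_{ij}}$.

On the natural module this reads as follows. Choose a complement $T_0$ of $\rad\beta$. Let $b_i$ be a bilinear form on $\C^{2^r}$ whose adjoint involution is given by $q_i|_{T_0}$. Then $A(\Sigma)$ is generated by the classes of the isometries $\diag(\lambda_1X_t,\dots,\lambda_mX_t)$, $t\in T_0$, of $b_1\perp\dots\perp b_m$. In the unitary case one adds the outer automorphism defined by this bilinear form.

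The classification in \cite{El} and \cite[Chapter~3]{EK} states that $A(\Sigma)$ is a MAD-group of $G$ unless $m=2$ and $q_1=q_2$, a case that we exclude. It also states that every finite MAD-group of $G$ is conjugate to some $A(\Sigma)$ or, for $\slin_N$, to a \emph{Pauli group}. The latter is the subgroup of $\PGL_N$ generated by tensor products of generalized Pauli matrices.

Commutators of matrices give a nondegenerate pairing $b$ on a Pauli group $A$. By \cite{Han}, $W^0$ is the isometry group of $b$, and it is generated by transvections that fix $c^\perp$ and move elements by powers of $c$, for $c\in A$. These are root transvections for the root $\alpha=b(c,\cdot)$, since $C_\alpha=\langle c\rangle$. So $\Ws=W^0$ for Pauli groups.

\subsection{The algebras $\g_2$, $\f_4$, $\e_6$ and $\e_8$}\label{exceptional}

The following facts can be found in \cite{EK,DE}. The only finite MAD-group for $\g_2$ is $\Z_2^3$, of type $(0,7)$. For $\f_4$ there are two: the group $\Z_2^5$ of Subsection~\ref{magic}, and a group $\Z_3^3$ of type $(0,26)$ with Weyl group $\SL_3(\F_3)$. For $\e_6$ there is a MAD-group $\Z_3^4$ of type $(72,0,2)$, and for $\e_8$ a MAD-group $\Z_3^5$ of type $(240,0,0,2)$.

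\subsection{The algebra $\e_7$}\label{e7}

By \cite{DE,Yu16} there are six classes of finite MAD-groups, isomorphic to
$$
\Z_3^3\times\Z_2^2,\quad \Z_2^7,\quad \Z_2^8,\quad \Z_4\times\Z_2^5,\quad \Z_4^3\times\Z_2,\quad \Z_4^2\times\Z_2^3 .
$$
The first three have the following standard representatives.
\begin{itemize}
\item $Q_1=\Z_3^3\times\Z_2^2\subset F_4\times\PGL_2$ is a product of MAD-groups.
\item $Q_2$ is given by Subsection~\ref{magic}.
\item $Q_3$ is generated by the $2$-torsion of a maximal torus and a Chevalley involution that inverts this torus.
\end{itemize}
We obtain the other three as preimages in $Z$ of MAD-groups of $\aut(\slin_8)$.

$Q_4$ is the preimage of the unitary $A(\Sigma)$ with $r=2$ and $m=2$, where $b_1$ and $b_2$ are symplectic. Thus $Q_4=A_0\times\langle x,y\rangle$, where $A_0\cong\Z_4\times\Z_2^3$ is the corresponding MAD-group of $\PSp_8$.

$Q_5$ is the preimage of the unitary $A(\Sigma)$ with $r=1$ and $m=4$, where $\Sigma$ consists of all four forms. For $0\ne t\in T_0$ exactly two of the $q_i$ vanish at $t$. So the isometries $\diag(\lambda_iX_t)$ have determinant $\prod_i(-\lambda_i^2)=1$, and $Q_5$ is abelian. The $t_i$ span $T$, so the $2$-torsion of $A(\Sigma)$ is the group of sign changes, of order $8$. Hence $A(\Sigma)\cong\Z_4^3$.

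$Q_6$ is the preimage of the Pauli group $\Pi\cong\Z_4^2\times\Z_2^2$. It is abelian because the commutators lie in $\mu_4$. Above each element of $\Pi[2]$ there is exactly one class of matrices $g\in\SL(V)$ with $g^2=\pm1$. These classes form a subgroup $H\cong\Z_2^4$, and $Q_6[2]=H\times\langle x\rangle$.

The groups $Q_4,Q_5,Q_6$ are not elementary. Their $2$-torsion subgroups have orders $64$, at most $16$, and $32$. So they represent the three remaining classes.

\section{Calculating the Weyl groups}

\subsection{Transvections in the classical algebras}

Let $A=A(\Sigma)$. For $u\in T$, let $k_{i,u}\in N_G(A)$ be conjugation by the diagonal matrix with entry $\mu X_u$ in place $i$ and $1$ elsewhere, where $\mu^2=(-1)^{q_i(u)}$.

\begin{prop}\label{normalizer}
Each $g\in N_G(A)$ determines $\pi\in S_m$ and $\varphi\in\aut(T,\beta)$ such that
$$
g(E_{ii}\otimes X_t)\in\C\,E_{\pi(i)\pi(i)}\otimes X_{\varphi(t)},\qquad q_{\pi(i)}\circ\varphi=q_i .
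$$
Every pair $(\pi,\varphi)$ satisfying the second condition occurs. The elements with trivial pair are generated by $A$ and the $k_{i,u}$.
\end{prop}

\begin{proof}
The fixed algebra $R^A$ is spanned by the $E_{ii}$, so $g$ permutes them. In each block $E_{ii}RE_{jj}$ the weight spaces of $A$ are the lines of the monomials, so $g$ permutes these lines. The weight of $E_{ii}\otimes X_t$ does not depend on $i$, and therefore neither does $\varphi$. The condition on the forms follows from \eqref{star}.

Conversely, given $(\pi,\varphi)$, combine $\pi$ with an automorphism of $D$ that induces $\varphi$. This gives an automorphism $g$ of $R$. As $\varphi(d_{ij})=d_{\pi(i)\pi(j)}$, the involutions $*$ and $g^{-1}\circ*\circ g$ differ by an automorphism that scales the monomials and fixes the diagonal blocks. That automorphism is conjugation by a diagonal matrix with scalar entries. Correcting $g$ by a square root of this matrix, we get an element of $G$. It permutes the lines of the monomials, so it normalizes $A$.

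If the pair is trivial, we multiply $g$ by suitable $k_{i,u}$ so that it preserves the lines of all the $E_{i1}\otimes1$. It then preserves the line of every monomial, and lies in $A$.
\end{proof}

Thus $g\mapsto\varphi$ maps $W$ onto the stabilizer $P(\Sigma)$ of the multiset $\Sigma$ in $\aut(T,\beta)$. For $t\notin\rad\beta$ put
$$
\tau_t(u)=u+\beta(t,u)t,\qquad Z_t=\{i\mid q_i(t)=0\}.
$$
Then $q\circ\tau_t=q+(q(t)+1)\beta(t,\cdot)$, so $\tau_t$ moves precisely the $q_i$ with $i\in Z_t$. Let $P_0(\Sigma)$ be generated by the $\tau_t\in P(\Sigma)$ with $|Z_t|\le2$. These are the $\tau_t$ for which either $Z_t=\emptyset$, or $Z_t=\{i,j\}$ and $t=d_{ij}$.

\begin{prop}\label{quotient}
The image of $\Ws$ in $P(\Sigma)$ is $P_0(\Sigma)$. Except possibly in the orthogonal case with $r=1$,
$$
W/\Ws\cong P(\Sigma)/P_0(\Sigma).
$$
\end{prop}

\begin{proof}
We examine the elements $s\in S_\alpha$ that normalize $A$, representing them by matrices with $s^*s=1$. We use the following remark. If $\varphi\in\aut(T,\beta)$, $t\notin\rad\beta$, and $\varphi(u)\in\{u,u+t\}$ for all $u$, then $\varphi$ is $1$ or $\tau_t$.

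(a) \emph{$\alpha=\chi_t$.} Here $s$ is diagonal, with entries in $\C1+\C X_t$, and these entries are $1$ in the places $i$ with $q_i(t)=0$. If $t\in\rad\beta$, then $\varphi=1$. Otherwise $\varphi\in\{1,\tau_t\}$ by the remark, and $\varphi=1$ if $Z_t\neq\emptyset$. If $Z_t=\emptyset$, the matrix with all diagonal entries equal to $(1+\ii X_t)/\sqrt2=\exp(\pi\ii X_t/4)$ induces $\tau_t$. Moreover $k_{i,t}\in S_\alpha$ whenever $q_i(t)=1$.

(b) \emph{$\alpha$ is off-diagonal in place $(i,j)$ and $q_i=q_j$.} Then $\alpha$ has order $2$ and $m\ge3$. The torus $S_\alpha$ acts trivially on a third diagonal block, so $\varphi=1$. Choose $Y\in K_\alpha$ with $Y^2=-(E_{ii}+E_{jj})$. The element $\exp(\frac{\pi}{2}Y)$ permutes the lines of the monomials and induces the transposition $(i\,j)$.

(c) \emph{$\alpha$ is off-diagonal in place $(i,j)$ and $d=d_{ij}\ne0$.} Then $\alpha$ has order $4$ and $i,j\in Z_d$. Choose $Y\in K_\alpha$ with $Y^2=E_{ii}\otimes X_d\pm E_{jj}\otimes X_d$. The Lie algebra of $S_\alpha$ is spanned by $Y$, $Y^3$ and $K_{\chi_d}$.

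The element $s$ multiplies each character of $A$ by a power of $\alpha$. For a diagonal character this power is even, since $\alpha$ is nontrivial on the sign changes. So $\varphi\in\{1,\tau_d\}$ by the remark. If $Z_d$ contains a third index, then $s$ acts trivially on that diagonal block, and $\varphi=1$.

Suppose that $Z_d=\{i,j\}$. Define $h$ on the fourth roots of unity by $h(1)=h(\ii)=\ii$ and $h(-1)=h(-\ii)=-\ii$. It satisfies $h(z)h(-z)=1$ and $h(z)/h(\ii z)=z^2$. Evaluate $h$ at $Y$ in the corner algebra with unit $E_{ii}+E_{jj}$. By the first identity,
$$
s=h(Y)+\sum_{k\ne i,j}E_{kk}\otimes\frac{1+\ii X_d}{\sqrt2}
$$
lies in $S_\alpha$. Take $a\in A$ with $\alpha(a)=\ii$. It multiplies $Y$ by $\ii$ and each $E_{kk}\otimes X_d$ by $-1$. By the second identity,
$$
s\,a(s)^{-1}=Y^2+\sum_{k\ne i,j}E_{kk}\otimes\ii X_d .
$$
Conjugation by this matrix is an element of $A$ with $\psi=(-1)^{\beta(d,\cdot)}\ne1$. Hence $s$ normalizes $A$ and has $\varphi\ne1$, that is, $\varphi=\tau_d$.

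This proves the first assertion. Outside the excluded case, the vectors $u$ with $q_i(u)=1$ span $T$. So (a), (b) and Proposition~\ref{normalizer} show that $\Ws$ contains the kernel of $W\to P(\Sigma)$.
\end{proof}

\begin{prop}\label{classicallist}
Let $L$ be one of the simple algebras $\slin_n$, $\sor_n$, $\spl_{2n}$. Then $\Ws=W^0$ for all the finite MAD-groups of $\aut(L)$ if and only if $n$ is odd or $n\le6$.
\end{prop}

\begin{proof}
We regard $\slin_2$ and $\sor_3$ as $\spl_2$, and $\sor_6$ as $\slin_4$. The Pauli groups were dealt with in Subsection~\ref{classical}. For $A=A(\Sigma)$ we have $G=G^0A$, and so $W=W^0$, except in the orthogonal case with $n$ even.

Three cases have $n=2m$: orthogonal with $r=1$, unitary with $r=1$, and symplectic with $r=2$. In them there are respectively $3$, $4$ and $6$ forms that may occur in $\Sigma$. Each $t\notin\rad\beta$ is a zero of exactly two of these forms, and each pair of forms arises once in this way. The group $\aut(T,\beta)$ is the full symmetric group on the forms, and the $\tau_t$ are its transpositions. If $n_k$ forms occur in $\Sigma$ with multiplicity $k$, we get
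\begin{equation}\label{small}
P(\Sigma)/P_0(\Sigma)\cong\prod_{k\ge2}S_{n_k}.
\end{equation}
This group is trivial for $m\le3$. For $m\ge4$ it is nontrivial when the multiplicities are $2,2,m-4$.

This gives counterexamples for all even $n\ge8$, after two checks in the orthogonal case. First, $W^0$ maps onto $P(\Sigma)$. Indeed, if $u\ne0$ and $q_1(u)=0$, then $k_{1,u}$ comes from a reflection and has $\varphi=1$. Second, for $n=8$ the group $A$ is maximal in all of $\aut(\sor_8)$. An automorphism that centralizes $A$ preserves the off-diagonal root spaces, and hence the spaces $K_{ij}=K\cap(E_{ii}RE_{jj}+E_{jj}RE_{ii})$, $i\ne j$. So it preserves the four lines $K\cap E_{ii}RE_{ii}=[K_{ij},K_{ij}]\cap[K_{ik},K_{ik}]$. It therefore acts on their span, a Cartan subalgebra, by changes of sign, and belongs to $\PO_8$.

For $n$ odd or $n\le6$, every $\Sigma$ falls under one of the following cases.
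\begin{itemize}
\item $r=0$. Then $\aut(T,\beta)$ is trivial.
\item Symplectic with $r=1$. There is only one form, and every $Z_t$ is empty.
\item Unitary with $r=1$ or symplectic with $r=2$, and $m\le3$. Then \eqref{small} applies.
\item Unitary with $r=2$ or symplectic with $r=3$, and $m=1$. Then $P(\Sigma)$ is $O_5(\F_2)$ or $O_6^-(\F_2)$, which is generated by the $\tau_t$ with $q_1(t)=1$ \cite{Di}.
\end{itemize}
In each case $P(\Sigma)=P_0(\Sigma)$, and Proposition~\ref{quotient} gives $W=\Ws$.
\end{proof}

\subsection{Every finite group is an obstruction}

\begin{prop}\label{universal}
For every finite group $F$ there is a finite MAD-group of some $\PSp_{2n}$ with $W/\Ws\cong F$.
\end{prop}

\begin{proof}
Let $M=\F_2[F]\oplus\F_2[F]$, and let $(E,q_E)$ be the anisotropic plane over $\F_2$, with trivial action of $F$. On $T=M\oplus M^*\oplus E$ consider the $F$-invariant form $q(v,\ell,e)=\ell(v)+q_E(e)$, of Arf invariant $1$. The forms of Arf invariant $1$ are the $q+\beta(v,\cdot)$ with $q(v)=0$. Let $\Sigma$ contain all of them. Choose the multiplicities to be at least $3$, constant on each $F$-orbit, and different on different orbits. Every $t\neq 0$ is a zero of one of these forms, so $|Z_t|\ge3$ and $P_0(\Sigma)=1$.

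Clearly $F\subset P(\Sigma)$. Any $\varphi\in P(\Sigma)$ fixes $q$, and sends each zero $v$ of $q$ into its orbit $Fv$. So $\varphi(g,0)=(\sigma(g),0)$ and $\varphi(0,h)=(0,\sigma'(h))$ for $g,h\in F$, where $\sigma,\sigma'$ are permutations of $F$. Applying $\varphi$ to $(g,h)\in M$ gives $\sigma(g)g^{-1}=\sigma'(h)h^{-1}$ for all $g,h$. After multiplying $\varphi$ by an element of $F$, we may therefore assume that it is the identity on $M$.

As $\varphi$ preserves $M^*$ and $\beta$, it is the identity on $M^*$ too, and it preserves $E$. For $0\ne e\in E$, choose $v\in M\oplus M^*$ with $q(v)=1$. Then $v+\varphi(e)\in F(v+e)$, whence $\varphi(e)=e$. Thus $P(\Sigma)=F$, and Proposition~\ref{quotient} applies.
\end{proof}

\subsection{Transvections in $\e_6$ and $\e_8$}

\begin{prop}\label{e6e8}
For the MAD-groups $\Z_3^4$ of $\aut(\e_6)$ and $\Z_3^5$ of $\aut(\e_8)$ we have $\Ws\ne W^0$.
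\end{prop}

\begin{proof}
Let $A$ be one of them, and let $2l$ be the rank of $L$, so that $|A|=3^{l+1}$. There are exactly two roots $\gamma^{\pm1}$ of multiplicity $l$, and $W$ permutes them. Nontrivial root transvections have order $3$, so $\Ws$ fixes $\gamma$.

The torus $S=S_\gamma$ has dimension $2l$, so it is maximal. Take $a\in A\setminus\ker\gamma$. By \eqref{count}, the fixed group $S^a=C_\gamma$ equals $\ker\gamma$. Having order $3$, the element $a$ acts on $S$ as an element of the ordinary Weyl group, and every such element is conjugate to its inverse \cite{Ca}. So there is $g\in N_{G^0}(S)$ with $gag^{-1}\in Sa^{-1}$. As $S^a$ is finite, all the elements of this coset are $S$-conjugate, and we may assume that $gag^{-1}=a^{-1}$. Then $g$ normalizes $S^a$ and $A$, and it sends $\gamma$ to $\gamma^{-1}$.
\end{proof}

\subsection{Transvections in $\g_2$, $\f_4$ and $\e_7$}

\begin{prop}\label{positive}
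For every finite MAD-group of $\aut(\g_2)$, $\aut(\f_4)$ or $\aut(\e_7)$ we have $W=\Ws$.
\end{prop}

\begin{proof}
We go through Subsections~\ref{exceptional} and \ref{e7}.

\emph{The groups $\Z_2^3$ and $\Z_3^3$.} Every nontrivial character $\alpha$ is a root, and $C_\alpha=\ker\alpha$ by \eqref{count}. So $\Ws=\SL_3(\F_p)=W$, with $p=2$ or $3$.

\emph{The group $Q_1$.} The root transvections of $F_4$ and $\PGL_2$ are root transvections of $Q_1$, and they generate $\SL_3(\F_3)\times\GL_2(\F_2)$. This is all of $W$, because the normalizer in $E_7$ of the nontoral subgroup $\Z_3^3$ acts on it as $\SL_3(\F_3)$ \cite[\S8]{AGMV}.

\emph{The magic square gradings, including $Q_2$.} The multiplicities show that $W$ preserves $U_1$ and $U_2$. On $U$ a root transvection has the form $\lambda\mapsto\lambda+\lambda(\xi)\alpha$. So $C_\alpha$ annihilates any $U_i$ that does not contain $\alpha$.

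For $0\ne\alpha\in U_1$, the annihilator of $U_2+\langle\alpha\rangle$ has order $16$, and it equals $C_\alpha$ by \eqref{count}. Likewise, for $0\ne\alpha\in U_2$, the group $C_\alpha$ is the annihilator of $U_1+\langle\alpha\rangle$, of order $8$. These transvections generate all the automorphisms that preserve $U_1$ and $U_2$ and act trivially on $U/(U_1\oplus U_2)$. Each remaining root gives a transvection that acts nontrivially on this quotient and fixes the class of the root, so we also obtain $\GL_2(\F_2)$ there. Hence $\Ws$ is the whole stabilizer of $U_1$ and $U_2$, and it equals $W$.

\emph{The group $Q_3$.} The Cartan subalgebra is the only component $L_\gamma$ of dimension greater than one. So $N_G(Q_3)$ normalizes the maximal torus $S_\gamma$. For an ordinary root $\delta$, the vector $e_\delta-e_{-\delta}$ is homogeneous and fixed by the Chevalley involution. The element $\exp\frac\pi2(e_\delta-e_{-\delta})$ normalizes $Q_3$, so it gives a root transvection, and it acts on $S_\gamma$ as the reflection in $\delta$. Modulo these elements, any element of $N_G(Q_3)$ lies in $S_\gamma$ and gives a root transvection as well.

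\emph{The group $Q_4$.} We first show that $P(\Sigma)=P_0(\Sigma)$. Put $d=d_{12}$. The generator $\tau_d$ of $P_0(\Sigma)$ interchanges $q_1$ and $q_2$. The group that fixes both forms is the stabilizer of $d$ in $O(q_1)\cong\Sp_4(\F_2)\cong S_6$. This stabilizer is $S_2\times S_4$, and it is generated by the $\tau_t$ with $q_1(t)=1$ and $\beta(d,t)=0$. All these have $Z_t=\emptyset$. So $W_x\subset\Ws$ by Proposition~\ref{quotient} and \eqref{lift}.

Write $V=V_1\perp V_2$ for the two blocks. The weights of $A_0$ on $\bigwedge^2_0V_i$ are the $\chi_t$, where $t$ runs over the five nonzero zeros of $q_i$ in $T_0$. Four zeros $t$ of $q_1$ differ from $0$ and $d$, and for each of them $q_2(t+d)=0$. So $\chi_d$ occurs four times in $\bigwedge^2_0V_1\otimes\bigwedge^2_0V_2\subset\bigwedge^4_0V$. This gives a root $\gamma$ of $Q_4$ of order $2$, with $\gamma(x)=-1$, $m_\gamma\ge4$ and $L_\gamma\subset\e_6$. Thus $|C_\gamma|\ge16$, and $y\notin C_\gamma$ by Subsection~\ref{sl8}.

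Let $\gamma'$ be the weight of $\omega^2$. Then $y\in C_{\gamma'}$, $\gamma'(x)=-1$, and $\gamma'$ is trivial on $C_\gamma$. Hence $\Ws x$ contains $xC_\gamma\cup xyC_\gamma$, which has at least $32$ elements. As $Q_4$ has only $63$ involutions, Lemma~\ref{orbit} gives $W=\Ws$.

\emph{The group $Q_5$.} By \eqref{small}, Proposition~\ref{quotient} and \eqref{lift}, we have $W_x\subset\Ws$. The involution $x$ has trace $63-70=-7$ on $L$. Every other involution of $Q_5$ lies above a sign change of one or two blocks. Such a sign change has trace $15$ or $-1$ on $\slin(V)$, and $-10$ or $6$ on $\bigwedge^4V$. Its two lifts have traces $5,25$ in the first case and $5,-7$ in the second.

So there are exactly three more involutions of trace $-7$, one for each division of the four blocks into two pairs. The group $W_x$ induces $S_4$ on the blocks, so it permutes these three transitively. Either $Wx=\{x\}$, or $Wx$ has four elements, three of which lie in one $\Ws$-orbit. In both cases Lemma~\ref{orbit} gives $W=\Ws$.

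\emph{The group $Q_6$.} A nontrivial element of $H$ has trace $-1$ on $\slin(V)$ and $6$ on $\bigwedge^4V$. So the involutions of trace $-7$ form the coset $xH$, and the fixed space of $H$ in $\bigwedge^4V$ has dimension $(70+15\cdot6)/16=10$.

If $g\in\SL(V)$ lies above an element of order $4$ of $\Pi$, then $g^4=c=\pm1$ and $\det(1+zg)=(1-cz^4)^2$. So $g$ has trace $-2c$ on $\bigwedge^4V$. The sign $c$ is constant on the coset $gH$, and hence $-2c$ is also the trace of $g$ on the fixed space of $H$. The group $Q_6/H\cong\Z_2^3$ is generated by $x$ and the two Pauli matrices $g_1,g_2$ of order $4$. We have $c=1,1,-1$ for $g_1,g_2,g_1g_2$. So a character $\gamma$ of $Q_6/H$ with $\gamma(x)=-1$ has multiplicity
$$
\tfrac14\bigl(10-2\gamma(g_1)-2\gamma(g_2)+2\gamma(g_1g_2)\bigr).
$$
This equals $4$ for one character $\gamma_0$, and $2$ for the other three. Let $\gamma_1$ be one of the latter. Both $C_{\gamma_0}$ and $C_{\gamma_1}$ lie in $Q_6[2]\cap\ker\gamma_i=H$. By \eqref{count}, $C_{\gamma_0}=H$ and $|C_{\gamma_1}|=4$. Thus $\Ws$ is transitive on $xH$, and $W=\Ws W_x$.

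By Subsection~\ref{classical} and \eqref{lift}, $\Ws$ contains the isometry group $W^0(\Pi)$, which has index at most $2$ in $W_x=W(\Pi)$. For $\xi\in C_{\gamma_1}$, the product $t_{\gamma_0,\xi}t_{\gamma_1,\xi}$ fixes $x$. On $\Pi$ it multiplies by $\xi$ the elements outside the kernel of the nontrivial character $\gamma_0\gamma_1$, and fixes the others. This map preserves the pairing $b$ only if $b(\xi,\cdot)$ is $1$ or $\gamma_0\gamma_1$, which happens for at most two of the four values of $\xi$. So $\Ws$ contains an element of $W_x\setminus W^0(\Pi)$, and $W=\Ws$.
\end{proof}

\subsection{Fusion}

\begin{prop}\label{fusion}
All the MAD-groups of $\aut(L)$ control fusion if and only if $L$ has type $A_1$, $A_2$, $C_3$, $G_2$ or $F_4$.
\end{prop}

\begin{proof}
Let $B\subset G$ be a diagonalizable subgroup such that $L^B$ is the Lie algebra of $B$. Every MAD-group $Q\supset B$ has $Q^0=B^0$. So $Q$ does not control fusion if some $u\in B^0$ is conjugate to some $v\in B\setminus B^0$. We exhibit $B,u,v$ for all the types outside the list.

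For $\sor_n$ with $n\ge5$, let $B$ be generated by the rotations in the first two coordinates and the changes of sign of the other coordinates. Take
$$
u=\diag(-1,-1,1,\dots,1),\qquad v=\diag(1,1,-1,-1,1,\dots,1).
$$
This covers $A_3$ and the types $B_n$ and $D_n$.

For $\spl_{2n}$ we use $\PGL_2\times\PO_n\subset\PSp_{2n}$ and the Pauli group $\Z_2^2\subset\PGL_2$. If $n\ge5$, multiply the previous $B$ by $\Z_2^2$ and keep $u$ and $v$. If $n=4$, let $B$ be the product of $\Z_2^2$ and a maximal torus of $\PO_4$. Each of these two factors contains the class of a symplectic matrix with square $-1$, and all such matrices are conjugate.

For $A_n$ with $n\ge4$ and for $E_6,E_7,E_8$, fix a maximal torus $S$ with root lattice $\Lambda$, and a root $\delta$. Let $\sigma\in G$ normalize $S$ and act on it as $-s_\delta$, and put $B=\langle S^\sigma,\sigma\rangle$. Then $B^0=\delta^\vee(\C^\times)$. A root that is trivial on $S^\sigma$ lies in $(1+s_\delta)\Lambda$. It is thus orthogonal to $\delta$ and equal to $2\lambda-k\delta$, with $\lambda\in\Lambda$ and $k\in\Z$. This forces $(\lambda,\lambda)=(1+k^2)/2$, which is never an even integer. So there is no such root, and $L^B=\C\delta^\vee$. Now choose roots $\eta,\eta'$ orthogonal to $\delta$ with $(\eta,\eta')=-1$. The elements $u=\delta^\vee(-1)$ and $v=\eta^\vee(-1)$ of $B$ are conjugate, and $v\notin B^0$ because $\eta'(v)=-1$.

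We turn to the five types in the list. If $q,q'\in Q$ are conjugate and each generates $Q/Q^0$, then they are $W(Q)$-conjugate. Indeed, $Q^0$ is a maximal torus of both centralizers, so the conjugating element can be chosen to normalize $Q^0$, and then it normalizes $Q$. This settles the maximal tori. By \cite{EK}, the remaining MAD-groups are as follows.

(1) The groups $\Z_2^2$, $\Z_3^2$, $\Z_2^3$, $\Z_3^3$ in types $A_1$, $A_2$, $G_2$, $F_4$. Here $W$ is transitive on the nontrivial elements.

(2) The groups $A(\Sigma)$ with three equal forms, in types $A_2$ and $C_3$. By Proposition~\ref{normalizer} there are two orbits of nontrivial elements: the sign changes and the rest. In type $A_2$ only the first consists of inner automorphisms. In type $C_3$ they have traces $\pm2$ and $0$ on $\C^6$.

(3) The group $\Z_2^5$ in type $F_4$. Its Weyl group is the stabilizer of $U_1$. It has two orbits of nontrivial elements, with traces $20$ and $-4$ on $L$.

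(4) The group $\C^\times\times\Z_2$ in type $A_2$. Its outer elements generate $Q/Q^0$. Its inner elements are the classes of $\diag(z,1,z^{-1})$. The conjugacy class determines $z$ up to inversion, and $W$ inverts $z$.

(5) The group $\SO_2\times\Z_2^2$ in type $C_3$. For $c\ne1$, the eigenvalues of $(z,1)$ and $(z,c)$ on $\C^6$ are, up to a global sign,
$$
\{z,z,z^{-1},z^{-1},1,1\}\qquad\text{and}\qquad\{\pm\ii z,\pm\ii z^{-1},\pm\ii\}.
$$
Only the second multiset is stable under negation. They determine $z$ and $z^2$, respectively, up to inversion. The normalizer inverts $z$ and permutes the three elements $c$ transitively. It also sends $(z,c)$ to $(-z,c)$, by means of a Pauli matrix acting on two of the three blocks.

(6) The group $\C^\times\times\Z_2^3$ in type $F_4$. Here $W=\aut(Q)$ by \cite{EK11}, so the orbits are $\{(z^{\pm1},1)\}$ and $\{(\pm z^{\pm1},c)\mid c\ne1\}$. On the Albert algebra, $(z,1)$ has eigenvalues $z^{\pm2}$ once each, $z^{\pm1}$ eight times each, and $1$ nine times. These determine $z$ up to inversion. The element $(z,c)$ has eigenvalues $z^{\pm2}$ once each, $\pm z^{\pm1}$ four times each, $1$ five times, and $-1$ four times. Its trace $z^2+z^{-2}+1$ determines its orbit. The total multiplicity of $-1$ is $0$, $2$ or $16$ for $(z,1)$, and $4$, $6$ or $12$ for $(z,c)$. So the two kinds are never conjugate.
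\end{proof}

For $\e_6$ a counterexample is also visible in the notation of \cite{ADG}. The involutions $f_{-1}$ and $\widetilde f_{12}$ of the MAD-group $P_5$ both fix a subalgebra of type $A_5+A_1$, so they are conjugate. Only the first lies in the identity component of $P_5$.

Propositions~\ref{classicallist}--\ref{fusion} together give our main result.

\begin{theo}\label{main}
Let $L$ be a complex simple Lie algebra and $G=\aut(L)$.
\begin{itemize}
\item[i)] The group $N_{G^0}(A)/Z_{G^0}(A)$ is generated by root transvections for every finite MAD-group $A\subset G$ if and only if $L$ is $\g_2$, $\f_4$, $\e_7$, or one of $\slin_n$, $\sor_n$, $\spl_{2n}$ with $n$ odd or $n\le6$.
\item[ii)] Every finite group is the quotient of the Weyl group of a finite MAD-group of some $\PSp_{2n}$ by the subgroup generated by its root transvections.
\item[iii)] Every MAD-group of $G$ controls fusion if and only if $L$ is $\slin_2$, $\slin_3$, $\spl_6$, $\g_2$ or $\f_4$.
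\end{itemize}
\end{theo}

\begin{thebibliography}{AGMV}

\bibitem[ADG]{ADG} D.~Aranda, C.~Draper and V.~Guido, \emph{Weyl groups of the fine gradings on $\e_6$}, arXiv:1308.0631.

\bibitem[AGMV]{AGMV} K.~K.~S.~Andersen, J.~Grodal, J.~M.~M{\o}ller and A.~Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. 167 (2008).

\bibitem[BM]{BM} A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955).

\bibitem[Ca]{Ca} R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).

\bibitem[Di]{Di} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, Springer, 1955.

\bibitem[DE]{DE} C.~Draper and A.~Elduque, \emph{Fine gradings on the simple Lie algebras of type $E$}, arXiv:1403.0514.

\bibitem[El]{El} A.~Elduque, \emph{Fine gradings on simple classical Lie algebras}, J. Algebra 324 (2010).

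\bibitem[EK1]{EK11} A.~Elduque and M.~Kochetov, \emph{Weyl groups of fine gradings on matrix algebras, octonions and the Albert algebra}, J. Algebra 366 (2012).

\bibitem[EK2]{EK12} A.~Elduque and M.~Kochetov, \emph{Weyl groups of fine gradings on simple Lie algebras of types $A$, $B$, $C$ and $D$}, Serdica Math. J. 38 (2012).

\bibitem[EK3]{EK} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, AMS, 2013.

\bibitem[Ha]{Han} G.~Han, \emph{The Weyl group of the fine grading of $\slin(n,\C)$ associated with tensor product of generalized Pauli matrices}, J. Math. Phys. 52 (2011).

\bibitem[HLY]{HLY} G.~Han, K.~Lu and J.~Yu, \emph{Fine gradings of complex simple Lie algebras and finite root systems}, arXiv:1410.7945.

\bibitem[HV]{HV} G.~Han and D.~A.~Vogan, \emph{Finite maximal tori}, in Symmetry: Representation Theory and Its Applications, Progr. Math. 257, Birkh\"auser, 2014.

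\bibitem[PZ]{PZ} J.~Patera and H.~Zassenhaus, \emph{On Lie gradings I}, Linear Algebra Appl. 112 (1989).

\bibitem[Y1]{Yu12} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups}, arXiv:1211.1334.

\bibitem[Y2]{Yu16} J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type $E$}, Geom. Dedicata 185 (2016).

\bibitem[Y3]{Yu18} J.~Yu, \emph{Twisted root system of a $(*)$-subgroup}, arXiv:1805.06330.

\end{thebibliography}

\end{document}
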